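\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\BGG}{{\rm BGG}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
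\newcommand{\fK}{{\mathfrak K}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}

\begin{document}

\title{A short proof of the BGG-decomposition\\ for de Rham sheaves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A BGG-decomposition splits a complex into an exact summand and a much smaller summand which carries all the cohomology. The name comes from Bernstein, Gelfand and Gelfand \cite{BGG}. They found such a splitting for the standard resolution of a finite dimensional representation of a semi-simple Lie algebra $\fg$, using the center $Z(\fg)$ of $U(\fg)$.

Faltings \cite{F} and Faltings--Chai \cite{FC} carried this over to de Rham complexes of automorphic bundles, by turning maps of Verma modules into differential operators. Later treatments of finite dimensional coefficients, such as \cite{LP}, \cite{LLZ} and the recent \cite{O}, \cite{J}, also pass through Verma modules.

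Andreatta, Baracchini and Iovita \cite{ABI} work on a log adic space, and also allow coefficients of infinite rank attached to a generic $p$-adic weight. Their main result is stated after \cite[Assumption 3.1]{ABI}. It says that, in both the classical and the $p$-adic case, there is a canonical complex of locally free sheaves $\BGG^\bullet$ with a quasi-isomorphism
$$
\mu\colon \WW\otimes\omega^\bullet\lra \BGG^\bullet
$$
from the log de Rham complex, given by log differential operators. Their proof cuts Koszul complexes of Verma modules by $Z(\fg)$, takes continuous duals, glues these to linearized complexes, and removes the linearization on the log infinitesimal site. We know of no other proof of the full statement.

\medskip

We give a proof which stays inside the de Rham complex and needs none of these steps. In a local frame, $\nabla$ is the sum of a constant matrix $\theta$, which raises the filtration of $\WW$ by one, and of an operator which preserves the filtration. Choose a complement $A$ of $\Ker\theta$ and a complement $Y\supset A$ of $\Imm\theta$, and let $\cA\subset\cY$ be the corresponding sheaves. The map $(y,a)\mapsto y+\theta a$ is bijective. Hence so is
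$$
(y,a)\longmapsto y+\nabla a,
$$
which differs from it by a unipotent operator. It follows that $\cA\oplus\nabla\cA$ is an exact subcomplex, with locally free quotient $\cY/\cA$.

It remains to make this subcomplex independent of the frame. In the classical case we take for $A$ and $Y$ the image and the kernel of the adjoint of $\theta$, which are stable under changes of frame. In the $p$-adic case $\theta$ is the Koszul differential of a free module. The quotient is then just the cokernel of the last de Rham differential.

\medskip

The ingredients have a history. The elimination above is a form of Rumin's splitting of the de Rham complex \cite{R}. The adjoint of $\theta$ and its Hodge decomposition are due to Kostant \cite{Ko1}. They were used to build BGG complexes in parabolic geometry by \v Cap--Slov\'ak--Sou\v cek \cite{CSS}, and more simply by Calderbank--Diemer \cite{CD} and \v Cap--Sou\v cek \cite{CS}. This is the closest earlier work. Our classical case uses their idea, with the one bijection above in place of their Laplacians and their separately constructed splitting operators.

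That construction does not give the $p$-adic case, because Kostant's decomposition fails for some generic weights (Remark \ref{rmk:fail}). There our model is the computation by induction on the filtration made for modular curves in \cite[\S 3.9]{AI}; see \cite[\S 6]{Ka} for Hilbert modular varieties. What we add is that one lemma, stated for arbitrary complements, proves both cases of the theorem.

Besides the standard structure theory of Lie algebras, the proof quotes two facts: Weyl's unitary trick, and the simplicity of Verma modules of generic weight. It uses no result of \cite{ABI}.

\medskip

The article is organized as follows.

In section 2 we recall the example of PEL Shimura varieties, as motivation.

In section 3 we state the hypotheses and the theorem, and prove the lemma.

In sections 4 and 5 we deduce the classical and the $p$-adic case. This completes the proof.

In section 6 we write down $\mu$ for modular curves.

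In section 7 we check that our complex is the one cut out by $Z(\fg)$.

\section{The example of PEL Shimura varieties.}

Let $\cX$ be a smooth toroidal compactification of a PEL Shimura variety of neat level, with group $G$ and Hodge parabolic $P$; see \cite{LP} or \cite[\S 2]{ABI}. Consider the frames of the first log de Rham homology of the universal object which respect the endomorphisms, the Hodge filtration and, up to a scalar, the pairing. They form a $P$-torsor. So each representation $V$ of $P$ gives a vector bundle $\cV$ on $\cX$.

In such a frame the Gauss--Manin connection is $d+\eta$, where $\eta$ is a logarithmic $1$-form with values in $\fg$. The same formula defines the connection on the bundle $\WW$ attached to any representation $W$ of $G$. The class of $\eta$ modulo $\fp={\rm Lie}(P)$ is the Kodaira--Spencer isomorphism $(\fg/\fp)^\vee\otimes\cO\cong\omega^1$. These are the only features of the situation that we keep.

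\section{The decomposition of de Rham sheaves.}

\subsection{The set-up and the statement.}

Let $K$ be a finite extension of $\Q_p$ and let $S={\rm Spa}(B,B^+)$, where $B$ is a complete Huber $K$-algebra which is a domain, with fraction field $\fK$. In the classical case $B=\fK=K$. Let $\cX\to S$ be a log smooth morphism of log adic spaces, the log structure of $S$ being trivial. We write $\cO:=\cO_\cX\otimes_B\fK$ and $\omega^i:=\omega^i_{\cX/S}\otimes_B\fK$.

Let $G$ be a reductive group over $K$, with a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset Bo\subset P$. We suppose that the unipotent radical of $P$ is abelian, and we call $L$ the Levi quotient of $P$. Over $\fK$ we have
$$
\fg=\fn^-\oplus\fm\oplus\fn^+,\qquad \fp=\fm\oplus\fn^+,\qquad r:=\dim\fn^-.
$$
Let $E\in[\fg,\fg]$ be the element acting on $\fn^-,\fm,\fn^+$ by $-1,0,1$. If $T$ is not split, weights are taken over an extension of $\fK$; the linear algebra below is not affected by this.

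A $\fg$-module $W$ generated by a highest weight vector of weight $k$ is graded: $W=\bigoplus_{s\ge0}W_s$, where $E$ acts on $W_s$ by $k(E)-s$. We have $\fn^\pm W_s\subset W_{s\mp1}$, and $F^s:=W_0\oplus\dots\oplus W_s$ is stable under $\fp$.

\begin{assumption}\label{ass}\hfill

a) {\bf Coefficients.} In the {\it classical case}, $W$ is an irreducible algebraic representation of $G$, of highest weight $k$. In the {\it $p$-adic case}, $W$ is a highest weight $\fg$-module over $\fK$ whose weight $k$ is {\it generic}: $\langle k,\alpha^\vee\rangle\notin\Z$ for every root $\alpha$.

\smallskip
b) {\bf Charts.} $\WW$ is an $\cO$-module with an integrable log connection $\nabla$. The space $\cX$ is covered by opens $U$, called charts, equipped with isomorphisms
$$
\WW|_U\cong W\otimes_\fK\cO|_U,\qquad \omega^1|_U\cong(\fg/\fp)^\vee\otimes_\fK\cO|_U .
$$
On a chart $\nabla=d+\eta$ with $\eta\in\fg\otimes\omega^1(U)$, and the image of $\eta$ in $\fg/\fp\otimes\omega^1(U)={\rm End}(\fg/\fp)\otimes\cO(U)$ is the identity.

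\smallskip
c) {\bf Gluing.} The sheaves $F^s\otimes\cO|_U$ glue to subsheaves $\cF^s\subset\WW$. In the classical case, two charts differ on their intersection by a section of $P$, acting on $W$ and on $(\fg/\fp)^\vee$.
\end{assumption}

All of this is contained in \cite[Assumption 3.1]{ABI}. Our $W$ and $\WW$ are the $\mathfrak W_k^{\rm alg}$ and $\WW_k^{\rm alg}\otimes_B\fK$ of that article. Our $\eta$ is the splitting $\eta_i$ of $\fg\to\fg/\fp$ in its part d), viewed as a $\fg$-valued form. In its $p$-adic case $W$ is generated by $F^0$, which is induced from $k$ to the Levi subgroup and required to have finite rank, so $W$ is a highest weight module. Remark \ref{rmk:big} treats an induction of infinite rank.

We write $\cC^\bullet:=(\WW\otimes_\cO\omega^\bullet,\nabla)$ for the log de Rham complex. A map with source $\cC^i$ is called a log differential operator if it is one, of finite order, on each $\cF^s\otimes\omega^i$. In the $p$-adic case the order has to be allowed to grow with $s$; see section 6.

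\begin{theorem}\label{thm}
Under Assumption \ref{ass} there is a canonical complex $\BGG^\bullet$ of locally free $\cO$-modules, with canonical quasi-isomorphisms
$$
\BGG^\bullet\stackrel{\sigma}{\lra}\cC^\bullet\stackrel{\mu}{\lra}\BGG^\bullet,\qquad \mu\circ\sigma={\rm Id}.
$$
The maps $\mu$, $\sigma$ and the differentials of $\BGG^\bullet$ are log differential operators. Moreover:
\begin{itemize}
\item[i.] in the classical case, $\BGG^i$ is the vector bundle attached to the representation ${\rm H}_i(\fn^+,W)$ of $L$;
\item[ii.] in the $p$-adic case, $\BGG^r=\cF^0\otimes\omega^r$ and $\BGG^i=0$ for $i\ne r$.
\end{itemize}
In particular ${\rm H}^m_{\rm dR}(\cX,\WW)\cong\mathbb H^m(\cX,\BGG^\bullet)$ for all $m\ge0$.
\end{theorem}

\subsection{A lemma on cutting the de Rham complex.}

Let $u_1^-,\dots,u_r^-$ be a basis of $\fn^-\cong\fg/\fp$, with dual basis $\xi_1,\dots,\xi_r$. Put
$$
C^i:=W\otimes_\fK\wedge^i(\fg/\fp)^\vee,\qquad \theta(w\otimes\beta):=\sum_j u_j^-w\otimes\xi_j\wedge\beta .
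$$
The map $\theta$ does not depend on the basis, and $\theta^2=0$ because $\fn^-$ is abelian. The space $C=\bigoplus_i C^i$ is bigraded by the subspaces $W_s\otimes\wedge^i(\fg/\fp)^\vee$, and $\theta$ has bidegree $(1,1)$.

On a chart we have $\cC^i=C^i\otimes\cO$, and we extend $\theta$ to it $\cO$-linearly. By Assumption \ref{ass} b), $\eta=\sum_ju_j^-\otimes\xi_j+\eta'$, where $\eta'$ has values in $\fp$. For $w\in W$ and an $i$-form $\beta$ this gives $(\nabla-\theta)(w\otimes\beta)=w\otimes d\beta+\eta'w\wedge\beta$. Therefore
\begin{equation}\label{eq:lower}
(\nabla-\theta)(\cF^s\otimes\omega^i)\subset\cF^s\otimes\omega^{i+1}.
\end{equation}

\begin{definition}
A {\it splitting pair} is a pair of bigraded subspaces $A\subset Y$ of $C$ such that $C=A\oplus\Ker\theta=Y\oplus\Imm\theta$.
\end{definition}

Given a splitting pair and a chart, put $\cA^i:=A^i\otimes\cO$, $\cY^i:=Y^i\otimes\cO$ and
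$$
\cQ^i:=\cA^i+\nabla\cA^{i-1},\qquad \cR^i:=\cY^i\cap\nabla^{-1}(\cY^{i+1}).
$$
Since $\nabla^2=0$, both $\cQ^\bullet$ and $\cR^\bullet$ are subcomplexes of $\cC^\bullet$.

\begin{lemma}\label{lemma}
On the chart, $\cQ^\bullet$ is exact, $\cC^\bullet=\cR^\bullet\oplus\cQ^\bullet$, and the natural map $\cY^i/\cA^i\to\cC^i/\cQ^i$ is bijective. The resulting projection $\mu\colon\cC^\bullet\to\cY^\bullet/\cA^\bullet$, its section $\sigma$ with image $\cR^\bullet$, and the differential of $\cY^\bullet/\cA^\bullet$ are log differential operators.
\end{lemma}

\begin{proof}
Consider the two maps
$$
\Phi_0,\Phi\colon\cY^i\oplus\cA^{i-1}\lra\cC^i,\qquad \Phi_0(y,a)=y+\theta a,\qquad \Phi(y,a)=y+\nabla a .
$$
By the definition of a splitting pair, $\Phi_0$ is an $\cO$-linear isomorphism, and the second component $h_0$ of its inverse has bidegree $(-1,-1)$. We have $\Phi\Phi_0^{-1}=1+N$ with $N:=(\nabla-\theta)h_0$. By (\ref{eq:lower}), $N$ maps $\cF^s\otimes\omega^i$ to $\cF^{s-1}\otimes\omega^i$. As $\cF^{-1}=0$ and the filtration is exhaustive, $\Phi$ is bijective, and
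$$
(\pi,h):=\Phi^{-1}=\Phi_0^{-1}\sum_{n=0}^{s}(-N)^n\qquad\text{on }\cF^s\otimes\omega^i .
$$
The right side is built from $\nabla$ and $\cO$-linear maps, so $\pi$ and $h$ are log differential operators.

The bijectivity of $\Phi$ says that $\nabla$ is injective on $\cA^{i-1}$ and that $\cC^i=\cY^i\oplus\nabla\cA^{i-1}$. Hence $\cQ^i=\cA^i\oplus\nabla\cA^{i-1}$, the complex $\cQ^\bullet$ is exact, and $\cC^i/\cQ^i=\cY^i/\cA^i$. For sections $y$ of $\cY^i$ and $a$ of $\cA^i$, we have $\nabla(y-a)\in\cY^{i+1}$ if and only if $a=h\nabla y$. So $\cY^i=\cR^i\oplus\cA^i$, and therefore $\cC^i=\cR^i\oplus\cQ^i$.

Finally, $\mu$ is $\pi$ modulo $\cA$, the map $\sigma$ is a linear section of $\cY\to\cY/\cA$ followed by $1-h\nabla$, and the differential is $\mu\nabla\sigma$.
\end{proof}

The $\cO$-module $\cY^i/\cA^i$ is free, so the lemma gives a complex of the required kind on every chart. We now choose the splitting pair so that these complexes agree on intersections.

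\section{The classical case.}

\begin{proof}[Proof of Theorem \ref{thm} in the classical case]
The Killing form identifies the representations $(\fg/\fp)^\vee$ and $\fn^+$ of $P$. So $C^i=W\otimes\wedge^i\fn^+$, and we have the boundary map of $\fn^+$-homology
$$
\delta(w\otimes x_1\wedge\dots\wedge x_i):=\sum_{j=1}^i(-1)^{j-1}x_jw\otimes x_1\wedge\dots\wedge\widehat{x_j}\wedge\dots\wedge x_i .
$$
It is $P$-equivariant, has bidegree $(-1,-1)$, and satisfies $\delta^2=0$. If $u_j^+\in\fn^+$ corresponds to $\xi_j$ and $\iota_j$ denotes contraction with $u_j^-$, then $\delta=\sum_ju_j^+\otimes\iota_j$.

We claim that $(A,Y):=(\Imm\delta,\Ker\delta)$ is a splitting pair. This is a statement about a finite dimensional $K$-vector space, so we may check it after an abstract field embedding $K\subset\C$. There we can take for $u_j^\pm$ opposite root vectors, dual for the Killing form, such that the elements $u_j^+-u_j^-$ and $\sqrt{-1}\,(u_j^++u_j^-)$ lie in a compact real form of $[\fg,\fg]$; see \cite[Ch.~III, proof of Theorem 6.3]{He}. By Weyl's unitary trick, $W\otimes\C$ has a positive definite hermitian form for which this real form acts by skew-adjoint operators. Then $u_j^+$ is adjoint to $u_j^-$. Declare the exterior monomials in the $\xi_j$ orthonormal, so that $\iota_j$ is adjoint to $\xi_j\wedge{}$. Then $\delta$ is adjoint to $\theta$. Hence $\Imm\delta=(\Ker\theta)^\perp$ and $\Ker\delta=(\Imm\theta)^\perp$, which proves the claim.

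By Assumption \ref{ass} c), the $P$-equivariant map $\delta$ defines an $\cO$-linear map $\cC^i\to\cC^{i-1}$ on all of $\cX$. Its image and kernel restrict to $\cA$ and $\cY$ on every chart. So $\cQ^\bullet$, $\cR^\bullet$ and $\BGG^\bullet:=\cY^\bullet/\cA^\bullet$ are defined on $\cX$, without choices, and Lemma \ref{lemma} gives the theorem. The bundle $\BGG^i$ is attached to $Y^i/A^i={\rm H}_i(\fn^+,W)$. This is a representation of $L$, because a Lie algebra acts trivially on its own homology.
\end{proof}

\section{The $p$-adic case.}

\begin{proof}[Proof of Theorem \ref{thm} in the $p$-adic case]
Let $\rho$ be half the sum of the positive roots. In characteristic $0$, the Verma module of highest weight $k$ is simple if $\langle k+\rho,\alpha^\vee\rangle\notin\Z_{>0}$ for all positive roots $\alpha$; see \cite[Theorem 7.6.24]{D} or \cite[Theorem 4.8]{Hu}. This holds for generic $k$. So $W$, which is a non-zero quotient of that Verma module, is equal to it. By the Poincar\'e--Birkhoff--Witt theorem,
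\begin{equation}\label{eq:free}
W=\Sym(\fn^-)\otimes_\fK W_0=\fK[u_1^-,\dots,u_r^-]\otimes_\fK W_0 .
\end{equation}
Thus $(C^\bullet,\theta)$ is $W_0$ tensored with the Koszul complex of the variables of a polynomial ring. It is exact in degrees $i<r$, and $W_0\otimes\wedge^r(\fg/\fp)^\vee$ is a complement of $\Imm\theta$ in $C^r$. We get a splitting pair by taking any bigraded complement $A$ of $\Ker\theta$, so that $A^r=0$, and setting
$$
Y^i:=A^i\ \text{ for } i<r,\qquad Y^r:=W_0\otimes\wedge^r(\fg/\fp)^\vee .
$$
On every chart, Lemma \ref{lemma} gives $\cQ^i=\cC^i$ and $\cR^i=0$ for $i<r$, and
$$
\cQ^r=\nabla\cC^{r-1},\qquad \cR^r=\cY^r/\cA^r=\cF^0\otimes\omega^r .
$$
These sheaves depend neither on the chart nor on $A$, and the theorem follows.
\end{proof}

\begin{remark}\label{rmk:fail}
The pair $(\Imm\delta,\Ker\delta)$ of section 4 cannot be used here. Take $\fg=\mathfrak{sl}_2\times\mathfrak{sl}_2$, $P=Bo$ and the generic weight $k=(t,-t)$ with $t\notin\Z$. For a highest weight vector $v$ we have $\theta v\ne0$, while
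$$
\delta\theta v=\sum_j u_j^+u_j^-v=\tfrac14(t-t)v=0 .
$$
So $\Ker\delta\cap\Imm\theta\neq0$.
\end{remark}

\begin{remark}\label{rmk:big}
The proof uses nothing about $W$ beyond (\ref{eq:free}), and $W_0$ may have infinite dimension. Write $\chi_\lambda$ and $\chi^\fm_\lambda$ for the characters of $Z(\fg)$ and $Z(\fm)$ on modules of highest weight $\lambda$. Suppose only that $W$ is generated by an $\fm$-submodule $W_0$, killed by $\fn^+$, on which $Z(\fm)$ acts by $\chi_k^\fm$ with $k$ generic. For example, $W_0$ may be the whole analytic induction of $k$ to the Levi subgroup. Then (\ref{eq:free}) still holds, and with it the theorem.

To see this, extend $\fK$ to its algebraic closure. The center $Z(\fg)$ acts by $\chi_k$ on $U(\fg)\otimes_{U(\fp)}W_0=\Sym(\fn^-)\otimes W_0$. Suppose that the surjection from this module to $W$ has a non-zero kernel. The lowest graded piece of the kernel is an $\fm$-submodule of $\Sym^s(\fn^-)\otimes W_0$, with $s>0$, and it is killed by $\fn^+$. By \cite[Theorem 5.1]{Ko2}, this tensor product is the sum of the generalized eigenspaces of $Z(\fm)$ for the characters $\chi^\fm_{k+\nu}$, where $\nu$ runs over the weights of $\Sym^s(\fn^-)$. So the lowest piece contains an eigenvector for some $\chi^\fm_{k+\nu}$. As it is killed by $\fn^+$, the center $Z(\fg)$ acts on it by $\chi_{k+\nu}$.

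By Harish-Chandra's theorem \cite[Theorem 1.10]{Hu}, $k+\nu+\rho=w(k+\rho)$ for some $w$ in the Weyl group. An element $w$ which moves $k+\rho$ by a vector of the root lattice is a product of reflections in roots $\alpha$ with $\langle k+\rho,\alpha^\vee\rangle\in\Z$; see \cite[Theorem 3.4]{Hu}. There are no such roots, so $\nu=0$. This contradicts $\nu(E)=-s$.
\end{remark}

\section{Application to modular curves.}

Let $G={\rm GL}_2$, and let $\WW$ be the union of the filtration steps of the sheaf of nearly overconvergent forms of generic weight $k$; see \cite{AI} and \cite[\S 6]{ABI}. Here $r=1$, and $W$ has a basis $(w_n)_{n\ge0}$ with $u^-w_n=(k-n)w_{n+1}$. Theorem \ref{thm} says that $\nabla$ is injective and that
$$
\WW\otimes\omega^1=(\cF^0\otimes\omega^1)\oplus\nabla\WW ,
$$
where $\cF^0\otimes\omega^1$ is the sheaf of overconvergent forms of weight $k+2$.

On a chart, write $df=(\partial f)\,\xi$ and $\eta=(u^-+q)\,\xi$, with $q$ a section of $\fp\otimes\cO$. The relation $\mu\nabla(fw_n)=0$ reads
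$$
(k-n)\,\mu(fw_{n+1}\xi)=-\mu\bigl((\partial f\cdot w_n+f\cdot qw_n)\,\xi\bigr).
$$
By induction on $n$,
$$
\mu(fw_n\xi)=\Bigl(\frac{(-1)^n\,\partial^nf}{k(k-1)\cdots(k-n+1)}+\text{terms of lower order in }f\Bigr)w_0\,\xi .
$$
This is the overconvergent projection of \cite{U} and \cite[\S 3.9]{AI}. Its order on $\cF^s\otimes\omega^1$ is exactly $s$.

\section{Comparison with cutting by the center of $U(\fg)$.}

This section is not needed for Theorem \ref{thm}. It shows that our complex is the one considered in \cite{FC}, \cite{LP} and \cite{ABI}, so we start from their definition. We take $T$ split and, as in \cite{ABI}, the $F^s$ finite dimensional.

That definition uses a contravariant functor which turns $(\fg,P)$-linear maps
$$
U(\fg)\otimes_{U(\fp)}V_2^\vee\lra U(\fg)\otimes_{U(\fp)}V_1^\vee
$$
into differential operators $\cV_1\to\cV_2$. (In the $p$-adic case $P$ is replaced by an open analytic subgroup.) Maps induced by $P$-linear maps go to the associated $\cO$-linear maps, and the Koszul differential goes to $\nabla$. Through this functor $Z(\fg)$ acts on each $\cV$, functorially in $V$, and it acts on the complex $\cC^\bullet$. If $V$ is an irreducible representation of $L$, the action on $\cV$ is by a character $\chi(V)$, that of $U(\fg)\otimes_{U(\fp)}V^\vee$.

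Let $\chi$ be the character of $Z(\fg)$ on $W^\vee$, and let $\cC^\bullet_{\ne\chi}\subset\cC^\bullet$ be the sum of the generalized eigensheaves for the other characters. The BGG complex of those articles is $\cC^\bullet/\cC^\bullet_{\ne\chi}$.

\begin{proposition}
We have $\cC^\bullet_{\ne\chi}=\cQ^\bullet$. So the two complexes, and the two maps to them from $\cC^\bullet$, coincide.
\end{proposition}

\begin{proof}
In the classical case we use Kostant's theorem \cite[\S 5]{Ko1}: the irreducible $L$-constituents $V$ of $C^i$ with $\chi(V)=\chi$ have multiplicity one, and they are exactly the constituents of ${\rm H}_i(\fn^+,W)=Y^i/A^i$. None of them occurs in $A^i$, so $\cA^i\subset\cC^i_{\ne\chi}$ and hence $\cQ^\bullet\subset\cC^\bullet_{\ne\chi}$. Equality holds because $\chi$ is the only character which occurs in $\cC^i/\cQ^i=\cY^i/\cA^i$.

In the $p$-adic case $W_0$ is a finite dimensional $\fm$-module of generic highest weight, so $\fm$ has no roots and $P=Bo$. The duals of the weight lines of $C$ have weights $-k-2\rho+\nu$, with $\nu$ a sum of positive roots, and $\nu=0$ only for $W_0\otimes\wedge^r(\fg/\fp)^\vee$. We have $\chi=\chi_{-k-2\rho}$. Since $-k-2\rho$ is generic, the last paragraph of Remark \ref{rmk:big} shows that only $\nu=0$ gives this character. So $\cC^i_{\ne\chi}=\cC^i$ for $i<r$, and hence $\cQ^\bullet\subset\cC^\bullet_{\ne\chi}$. Equality holds because $Z(\fg)$ acts by $\chi$ on $\cC^r/\cQ^r=\cF^0\otimes\omega^r$.
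\end{proof}

\end{document}
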